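\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}

\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\toP}{\stackrel{P}{\rightarrow}}
\newcommand{\tow}{\stackrel{w}{\rightarrow}}

\begin{document}

\title{On the Kchia--Protter theorem for filtration expansion with a process: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Kchia and Protter on the progressive expansion of a filtration with a c\`adl\`ag process. Its first two parts say that a semimartingale survives the expansion and has an integrable decomposition. We derive them from one lemma and one estimate, with two of the original hypotheses removed. The third part, on the convergence of canonical decompositions, is false as stated. We give a counterexample and determine, by an elementary argument, exactly when the convergence holds. This recovers the original statement for discretizations and for continuous semimartingales.
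\end{abstract}

\section{Introduction}

Stochastic integration rests on a balance between an integrator and the information available to its integrands. Expanding the filtration admits more integrands, and a semimartingale may then cease to be one. The classical theory (see \cite[Chapter VI]{Protter}) deals with new information carried by one random variable. Kchia and Protter \cite{KP} treat information carried by a whole c\`adl\`ag process $N$. They approximate $N$ by processes $N^n$ and consider a semimartingale $X$ of the base filtration $\mathbb F$ whose canonical decompositions $X=M^n+A^n$, in the expansions $\mathbb G^n$ of $\mathbb F$ with $N^n$, obey uniform bounds.

Their main theorem \cite[Theorem 6]{KP} has three parts. Parts (i) and (ii) say that $X$ is a special semimartingale in the expansion $\mathbb G^0$ of $\mathbb F$ with $N$ and in its right-continuous version $\mathbb G$, with an integrable decomposition $X=M+A$. Part (iii) says that $(M^n,A^n)$ converges to $(M,A)$ if $X$ is $\mathbb G$~quasi-left continuous and $\mathbb G^n$ converges weakly to $\mathbb G$. There are two side assumptions. First, either $N$ has no fixed times of discontinuity, or the $N^n$ are discretizations along refining subdivisions which exhaust those times. Second, in (ii) and (iii), $\mathbb F$ is generated by a c\`adl\`ag process.

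In this article we give a short proof which needs neither side assumption. It rests on three observations. The information in $\mathcal G_s$ is asymptotically contained in $\mathcal G^n_t$ for every \emph{later} time $t$, and this delay costs nothing because $X$ is right-continuous. The estimate which makes $X$ a quasimartingale already bounds the variation of $A$, so no stopping time has to be carried from $\mathbb G$ to $\mathbb G^n$. Finally, the convergence of the decompositions comes from one integration by parts, which replaces the appeal to M\'emin's stability theorem.

The result is Theorem~\ref{T:main}. We stress that Part (iii) cannot be proved as printed, since it is false (Example~\ref{E:counter}). We prove it in every case in which it is true, by giving a necessary and sufficient condition. In the setting of Part (iii), this condition always holds for discretizations, and it always holds for continuous $X$. It also holds under extended convergence, which is the hypothesis that the argument in \cite{KP} really uses.

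\subsection{Previous Results}

For a fixed filtration, Barlow and Protter \cite{BP} showed that a bound on the expected variations of the drifts makes a limit of semimartingales a semimartingale, and controls the convergence of the two parts. Klimsiak and Rzymowski \cite[Proposition 4.4]{KR}, again for a fixed filtration, bound the variation of the limiting drift directly from Rao's theorem. Our second observation is the same idea.

Kchia and Protter \cite{KP} let the filtration vary (see also \cite{KP2}; our numbering refers to \cite{KP}). They prove Part (i) by testing $X$ against conditional expectations of elementary integrands, and we keep that device. Their route to Parts (i) and (ii) also goes through five lemmas on weak convergence of $\sigma$-fields, an approximation of $\mathbb G$~stopping times by $\mathbb G^n$~stopping times, and a long estimate of the resulting errors. Here all of this is replaced by Lemma~\ref{L:delay} and Theorem~\ref{T:limit}. Neufcourt and Protter \cite[Theorem 8]{NP} use the same test for continuous local martingales. They assume the convergence of the $\sigma$-fields and conclude the semimartingale property.

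Part (iii) is deduced in \cite{KP} from Theorem 11 of M\'emin \cite{Memin}, on which later work such as \cite{PPS} also relies. That theorem assumes extended convergence, a notion going back to Aldous \cite{Aldous} and stronger than the weak convergence of filtrations studied by Coquet, M\'emin and S\l omi\'nski \cite{CMS}. We use no result from these papers.

Throughout, $(\Omega,\mathcal H,P)$ is a complete probability space, time runs over $[0,T]$, and filtrations contain the null sets. Processes other than integrands are c\`adl\`ag. We write $Y^*=\sup_{t\le T}|Y_t|$ and $V(A)=\int_0^T|dA_s|$, and in a canonical decomposition $M+A$ we take $A_0=0$. Textbook facts on predictable processes are taken from \cite[Chapter I]{JS}.

\subsection{Outline}

Section 2 contains three approximation lemmas, of which only the first is needed for Parts (i) and (ii). Section 3 proves the main theorem and gives the counterexample. Section 4 returns to the applications of \cite{KP}.

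\section{Convergence of $\sigma$-fields and filtrations}

\subsection{Definitions and basic results}

For processes, $Y^n\toP Y$ denotes convergence in probability in the Skorohod $J_1$ topology, with one time change for all coordinates. Recall that $J_1$ convergence implies convergence at each continuity point of the limit, and is uniform when the limit is continuous.

Fix a right-continuous filtration $\mathbb F$ and processes $N^n$, $N$ such that
\begin{equation}\label{eq:N}
N^n_u\rightarrow N_u \text{ in probability, for all $u$ in a dense set } D\subset[0,T].
\end{equation}
This follows from the assumption $N^n\toP N$ made in \cite{KP}, because $P(\Delta N_u\neq0)>0$ for at most countably many $u$. Put $\mathcal G^0_t=\mathcal F_t\vee\sigma(N_u,u\le t)$, and let $\mathbb G$ be the smallest right-continuous filtration containing $\mathbb G^0$. Define $\mathbb G^n$ in the same way as $\mathbb G$, with $N^n$ in place of $N$.

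\begin{lemma}\label{L:delay}
If $s<t$ and $\xi\in L^1(\mathcal G_s)$, then $E(\xi\mid\mathcal G^n_t)\rightarrow\xi$ in $L^1$.
\end{lemma}

\begin{proof}
Conditional expectations are contractions, so the integrable $\xi$ for which this convergence holds form a closed subspace of $L^1$. Let $\xi=1_Ff(N_{u_1},\ldots,N_{u_k})$, with $F\in\mathcal F_t$, $u_j\in D\cap[0,t]$ and $f$ bounded and continuous. Replacing $N$ by $N^n$ gives a $\mathcal G^n_t$~measurable variable $\xi^n$, so that, as in \cite[Lemma 4]{KP},
$$
E|E(\xi\mid\mathcal G^n_t)-\xi|\le 2E|\xi^n-\xi|\rightarrow0.
$$
By the monotone class theorem, these $\xi$ span a dense subspace of $L^1(\mathcal A)$, where $\mathcal A=\mathcal F_t\vee\sigma(N_u,u\in D\cap[0,t])$. Since $N$ is right-continuous, $\mathcal G_s\subset\mathcal G^0_r\subset\mathcal A$ for $s<r<t$.
\end{proof}

\begin{definition}
Let $X$ be a process. We say that $(X,\mathbb G^n)$ converges to $(X,\mathbb G)$ in the extended sense if
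\begin{equation}\label{eq:ext}
\big(X,E(\xi\mid\mathcal G^n_\cdot)\big)\toP\big(X,E(\xi\mid\mathcal G_\cdot)\big)
\end{equation}
whenever $\xi$ is the indicator of an event in $\mathcal G_T$. Weak convergence, written $\mathbb G^n\tow\mathbb G$, is the case $X=0$.
\end{definition}

The next fact is standard (compare \cite{CMS}). We prove it for completeness.

\begin{lemma}\label{L:ext}
Under extended convergence, (\ref{eq:ext}) holds for every $\xi\in L^1(\mathcal G_T)$.
\end{lemma}

\begin{proof}
By Doob's maximal inequality we may take $\xi$ simple. It then suffices to prove the convergence of the vector $(X,E(1_{\Gamma_1}\mid\mathcal G^n_\cdot),\ldots,E(1_{\Gamma_k}\mid\mathcal G^n_\cdot))$ for disjoint $\Gamma_j\in\mathcal G_T$. By hypothesis each coordinate converges, and so does each sum of two coordinates. Passing to subsequences, we may assume that they converge a.s., and only the relative compactness of the vector paths is in question.

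In the compactness criterion \cite[Theorem 12.4]{Bill}, applied with the maximum norm, just one condition cannot be checked coordinatewise: the modulus
$$
w''_x(\delta)=\sup_{s\le t\le u\le s+\delta}\min(|x_t-x_s|,|x_u-x_t|)
$$
must tend to zero with $\delta$, uniformly over the paths. But if $w''\le\epsilon$ for all coordinates and all sums of two, then $w''\le2\epsilon$ for the vector. Otherwise one coordinate moves by more than $2\epsilon$ in the first step and another does so in the second. Each moves by at most $\epsilon$ in the other step, so their sum moves by more than $\epsilon$ in both.
\end{proof}

\subsection{Approximation of a continuous drift}

\begin{lemma}\label{L:drift}
Let $A$ be continuous and $\mathbb G$~adapted, with $A_0=0$ and $EV(A)\le K$. There are $\mathbb G^n$~predictable processes $C^n$ with $C^n_0=0$, $EV(C^n)\le K$ and $E(A-C^n)^*\rightarrow0$.
\end{lemma}

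\begin{proof}
With $t_i=iT/m$, the process
$$
C^{n,m}=\sum_{i=1}^{m-2}E(A_{t_i}-A_{t_{i-1}}\mid\mathcal G^n_{t_{i+1}})\,1_{[t_{i+2},T]}
$$
is $\mathbb G^n$~predictable, and $EV(C^{n,m})\le K$. Lemma~\ref{L:delay} gives
$$
\limsup_{n\rightarrow\infty} E(A-C^{n,m})^*\le E\sup_{|t-s|\le3T/m}|A_t-A_s|.
$$
The right side tends to zero as $m\rightarrow\infty$, by dominated convergence. Take $C^n=C^{n,m(n)}$, where $m(n)\rightarrow\infty$ slowly enough.
\end{proof}

\section{Filtration expansion with a process}

\subsection{Limits of semimartingales}

Call $H$ \emph{elementary} if $H=\sum_{i=0}^{k-1}h_i1_{]t_i,t_{i+1}]}$, where $0=t_0<\cdots<t_k=T$ and $h_i$ is $\mathcal G_{t_i}$~measurable with $|h_i|\le1$. Like \cite{KP}, we use the classical fact that quasimartingales are special semimartingales (\cite{Rao}; see \cite[Section III.4]{Protter}).

\begin{theorem}[Rao]\label{T:rao}
Let $X$ be $\mathbb G$~adapted, with each $X_t$ integrable. If $E(H\cdot X)_T$ is bounded over all elementary $H$, then $X$ is a $\mathbb G$~special semimartingale.
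\end{theorem}

\begin{theorem}\label{T:limit}
Let $X$ be $\mathbb G$~adapted with $EX^*<\infty$. Suppose that for each $n$ we have $X=M^n+A^n$, where $M^n$ is a $\mathbb G^n$~martingale and $EV(A^n)\le K$. Then $X$ is a $\mathbb G$~special semimartingale, and its canonical decomposition $X=M+A$ satisfies $EV(A)\le K$.
\end{theorem}

\begin{proof}
Let $H$ be elementary and choose $t_i<u_i<t_{i+1}$. The variables $h^n_i=E(h_i\mid\mathcal G^n_{u_i})$ are bounded by $1$, and tend to $h_i$ in probability by Lemma~\ref{L:delay}. Hence
$$
E\sum_ih_i(X_{t_{i+1}}-X_{u_i})=\lim_nE\sum_ih^n_i(X_{t_{i+1}}-X_{u_i})=\lim_nE\sum_ih^n_i(A^n_{t_{i+1}}-A^n_{u_i})\le K.
$$
Letting $u_i\downarrow t_i$ gives $E(H\cdot X)_T\le K$, and Theorem~\ref{T:rao} provides the decomposition $X=M+A$.

Let $\tau\le T$ be a $\mathbb G$~stopping time such that $M^\tau$ is a martingale and $EV(A^\tau)<\infty$. If $\tau'$ is $\tau$ rounded up to a finite grid, then $H1_{]0,\tau']}$ is again elementary, so $E(H\cdot X)_{\tau'}\le K$. Refining the grid, we get by dominated convergence
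$$
E(H\cdot A)_\tau=E(H\cdot X)_\tau\le K.
$$
By the monotone class theorem, $E(H\cdot A)_\tau\le K$ for all predictable $H$ with $|H|\le1$. The choice $H=dA/|dA|$ gives $EV(A^\tau)\le K$. Now let $\tau$ run through a localizing sequence.
\end{proof}

For the convergence of the decompositions we need to know that a small semimartingale has a small drift, as long as the variation of the drift stays bounded. This principle is due to Barlow and Protter \cite{BP}. The following form of it holds in any right-continuous filtration and asks only for first moments at stopping times.

\begin{lemma}\label{L:small}
Let $Z=R+B$ be a canonical decomposition, with $EV(B)<\infty$. Suppose that $\|Z\|=\sup_\tau E|Z_\tau|$ is finite, the supremum being over stopping times $\tau\le T$. Put $\varphi(x)=\sqrt{1+x^2}-1$. Then for all $\epsilon,\delta>0$,
$$
P(B^*>\delta)\le P(Z^*>\epsilon)+\frac{\|Z\|+\epsilon EV(B)}{\varphi(\delta)}.
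$$
\end{lemma}

\begin{proof}
The process $H=\varphi'(B)$ is predictable, with $H_0=0$, $|H|\le1$ and $V(H)\le V(B)$. Integration by parts for a predictable process of finite variation \cite[I.4.49]{JS} reads
$$
H\cdot B+H\cdot R=HZ-Z_-\cdot H.
$$
Let $\tau=\inf\{t:|Z_t|>\epsilon\text{ or }|B_t|>\delta\}\wedge T$. Up to time $\tau$, this identity bounds the local martingale $H\cdot R$ by the integrable variable $\epsilon+|Z_\tau|+(1+\epsilon)V(B)$, so $E(H\cdot R)_\tau=0$. Convexity gives $\Delta\varphi(B)\le H\Delta B$, so $\varphi(B)\le H\cdot B$ by the chain rule for Stieltjes integrals. Therefore
$$
E\varphi(B_\tau)\le E(H\cdot B)_\tau\le E|Z_\tau|+\epsilon EV(B).
$$
On $\{B^*>\delta,\ Z^*\le\epsilon\}$ we have $|B_\tau|\ge\delta$, and Markov's inequality finishes the proof.
\end{proof}

\subsection{The main theorem}

The filtrations are those of Section 2, and nothing beyond (\ref{eq:N}) is assumed about them.

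\begin{theorem}\label{T:main}
Let $X$ be an $\mathbb F$~semimartingale which has, for each $n$, a $\mathbb G^n$~canonical decomposition $X=M^n+A^n$ with $EV(A^n)\le K$ and $E(M^n)^*\le K$.
\begin{itemize}
\item[(i)] $X$ is a $\mathbb G^0$~special semimartingale.

\item[(ii)] $X$ is a $\mathbb G$~special semimartingale. In its canonical decomposition $X=M+A$, the process $M$ is a martingale, $EV(A)\le K$ and $EM^*\le3K$.

\item[(iii)] Suppose that $X$ is $\mathbb G$~quasi-left continuous, and put $L^n_t=E(M_T\mid\mathcal G^n_t)$. Then $(M^n,A^n)\toP(M,A)$ if and only if
\begin{equation}\label{eq:U}
(M-L^n)^*\rightarrow0\quad\text{in probability},
\end{equation}
and the convergence is then uniform in probability. Condition (\ref{eq:U}) holds in each of the following cases:
\begin{itemize}
\item[(a)] $\mathbb G^n\subset\mathbb G$ for all $n$, as happens when the $N^n$ are discretizations of $N$;
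\item[(b)] $(X,\mathbb G^n)$ converges to $(X,\mathbb G)$ in the extended sense;
\item[(c)] $X$ is continuous and $\mathbb G^n\tow\mathbb G$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Parts (i) and (ii).} Each $M^n$ is a martingale and $EX^*\le2K$, so Theorem~\ref{T:limit} applies. Since $M^*\le X^*+V(A)$, we get $EM^*\le3K$, and $M$ is a martingale. This proves (ii). A left-continuous $\mathbb G$~adapted process is $\mathbb G^0$~adapted at positive times, so the two filtrations have the same predictable sets in $]0,T]\times\Omega$. Thus $A$ is $\mathbb G^0$~predictable, and $M=X-A$ is $\mathbb G^0$~adapted, hence a $\mathbb G^0$~martingale. This proves (i).

\textbf{Part (iii).} At a predictable time $\rho$ we have $\Delta A_\rho=E(\Delta X_\rho\mid\mathcal G_{\rho-})=0$, so the predictable process $A$ is continuous. Take $C^n$ from Lemma~\ref{L:drift} and set
$$
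Z^n=X-L^n-C^n=(M-L^n)+(A-C^n).
$$
Its $\mathbb G^n$~canonical decomposition is
$$
Z^n=R^n+B^n,\qquad R^n=M^n-L^n,\qquad B^n=A^n-C^n,\qquad EV(B^n)\le2K.
$$
In what follows, limits of random variables are in probability unless stated otherwise. Condition (\ref{eq:U}) says that $(Z^n)^*\rightarrow0$. Since $A$ is continuous and $M^n-M=A-A^n$, the convergence of the decompositions, in the $J_1$ or the uniform sense, says that $(B^n)^*\rightarrow0$. Note also that the variables $Z^n_\tau$, for all $n$ and all $\mathbb G^n$~stopping times $\tau\le T$, are uniformly integrable, because
$$
|Z^n_\tau|\le X^*+E(|M_T|\mid\mathcal G^n_\tau)+A^*+(A-C^n)^*.
$$

\emph{Sufficiency.} If $(Z^n)^*\rightarrow0$, uniform integrability gives $\|Z^n\|\rightarrow0$, the norm being taken in $\mathbb G^n$. Lemma~\ref{L:small} yields $\limsup_nP((B^n)^*>\delta)\le2K\epsilon/\varphi(\delta)$ for every $\epsilon>0$. Hence $(B^n)^*\rightarrow0$.

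\emph{The three cases.} In case (a), $L^n_t=E(M_t\mid\mathcal G^n_t)$, so
$$
|Z^n_t|=|E(A_t-C^n_t\mid\mathcal G^n_t)|\le E\big((A-C^n)^*\mid\mathcal G^n_t\big),
$$
and $(Z^n)^*\rightarrow0$ by Doob's inequality. In case (b), Lemma~\ref{L:ext} with $\xi=M_T$ gives $X-L^n\toP X-M=A$. The limit is continuous, so the convergence is uniform, and this is (\ref{eq:U}). Case (c) is contained in (b), since a continuous path is uniformly close to its small time changes.

\emph{Necessity.} Suppose that $(B^n)^*\rightarrow0$. The time $\inf\{t:|B^n_t|\ge1\}$ is positive and predictable, and it is infinite with probability tending to one. Going far enough along a sequence announcing it, we find $\mathbb G^n$~stopping times $\sigma_n\le T$ with $|B^n_{\sigma_n}|\le1$ and $P(\sigma_n=T)\rightarrow1$. Now $Z^n_T=E(A_T-C^n_T\mid\mathcal G^n_T)\rightarrow0$. So the uniformly integrable variables $R^n_{\sigma_n}=Z^n_{\sigma_n}-B^n_{\sigma_n}$ tend to zero in probability, hence in $L^1$. Doob's inequality for $R^n$ stopped at $\sigma_n$ gives $(R^n)^*\rightarrow0$, and therefore $(Z^n)^*\rightarrow0$.
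\end{proof}

\subsection{The case of weak convergence alone}

Just before Corollary 1 of \cite{KP} it is asserted that, for a fixed process $X$, extended convergence amounts to weak convergence of the filtrations. This can fail when $X$ jumps, because the time changes which align the martingales need not align $X$. The following example shows that the conclusion of \cite[Theorem 6(iii)]{KP} fails with it. Its mechanism, a short advance warning of a jump, is the kind of effect that extended convergence \cite{Aldous} is designed to detect.

\begin{example}\label{E:counter}\normalfont
Let $T=3$, let $\tau$ be uniform on $]1,2[$, and let $\mathbb F$ be the natural filtration of $X=N=1_{[\tau,3]}$. For $n\ge2$ put $N^n=1_{[\tau-1/n,3]}$. Then $N$ has no fixed times of discontinuity, $\mathbb G=\mathbb F$, and $\mathcal G^n_t=\mathcal F_{(t+1/n)\wedge3}$.

Let $\lambda_n$ be the time change which fixes $0$ and $3$, equals $t+1/n$ on $[1/2,2]$, and is affine on the two remaining intervals. For $\Gamma\in\mathcal G_3$, the martingale $Y=E(1_\Gamma\mid\mathcal G_\cdot)$ is constant in time on $[0,1]$ and on $[2,3]$. Hence
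$$
E(1_\Gamma\mid\mathcal G^n_t)=Y_{(t+1/n)\wedge3}=Y_{\lambda_n(t)},
$$
and likewise $N^n=N\circ\lambda_n$. Since $|\lambda_n(t)-t|\le1/n$, we have $N^n\toP N$ and $\mathbb G^n\tow\mathbb G$.

In $\mathbb G$, the compensator of $X$ is $A_t=\int_0^{t\wedge\tau}1_{\{s>1\}}(2-s)^{-1}ds$. It is continuous, so $X$ is quasi-left continuous and $M=X-A$ has a jump of size one. In $\mathbb G^n$, the time $\tau$ is predictable, so $M^n=0$ and $A^n=X$. Every hypothesis of \cite[Theorem 6(iii)]{KP} is thus satisfied, with $K=1$. Yet the Skorohod distance from $M^n$ to $M$ is $M^*\ge1/2$ for all $n$.
\end{example}

\section{Expansion along subdivisions and application to diffusions}

The other principal result of \cite{KP}, their Theorem 8, falls under case (a). Let $N$ be any c\`adl\`ag process, and take subdivisions $0=t^n_0<\cdots<t^n_{k_n}=T$ with mesh tending to zero. Let $\mathbb H^{i,n}$ be the right-continuous initial expansion of $\mathbb F$ with $(N_{t^n_0},\ldots,N_{t^n_i})$. Let $X$ be a continuous $\mathbb F$~martingale with $EX^*<\infty$, and suppose that it is a semimartingale in each $\mathbb H^{i,n}$. By Jacod's theorem \cite{Jacod}, this is so under the generalized Jacod's criterion of \cite{KP}. Write $A^{i,n}$ for the drift of $X$ in $\mathbb H^{i,n}$, which is continuous, and put
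$$
A^{(n)}_t=\sum_{i<k_n}\big(A^{i,n}_{t\wedge t^n_{i+1}}-A^{i,n}_{t\wedge t^n_i}\big).
$$

\begin{corollary}\label{C:discr}
If $\sup_nEV(A^{(n)})<\infty$, then $X$ is a special semimartingale in $\mathbb G^0$ and in $\mathbb G$. In its canonical decomposition $X=M+A$, the variables $M^*$ and $V(A)$ are integrable, and $(A^{(n)}-A)^*\rightarrow0$ in probability.
\end{corollary}

\begin{proof}
The discretizations $N^n$ of $N$ satisfy (\ref{eq:N}), and $\mathcal G^n_t=\mathcal H^{i,n}_t$ for $t^n_i\le t<t^n_{i+1}$. The process $X-A^{(n)}$ is dominated by $X^*+V(A^{(n)})$. It is therefore a $\mathbb G^n$~martingale on each $[t^n_i,t^n_{i+1}]$, and so on $[0,T]$. Apply Theorem~\ref{T:main}, with case (a) of Part (iii).
\end{proof}

The last assertion identifies $A$ with no need to verify weak convergence of the filtrations. We illustrate this on the time reversed diffusion of \cite[Section 4.1]{KP}, following the computation given there.

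\begin{example}\normalfont
Let $\mathbb F$ be generated by a Brownian motion $W$, and let $dY=\sigma(Y)dW+b(Y)dt$ on $[0,1]$, with $Y_0$ constant, Lipschitz coefficients, and a smooth positive transition density $\pi(t,x,y)$. Put
$$
\ell(s,t)=\sigma(Y_s)\,\partial_x\log\pi(t-s,Y_s,Y_t),\qquad s<t,
$$
and suppose that $E|\ell(s,t)|\le\phi(t-s)$ with $\phi\in L^1[0,1]$. Take $T<1/2$, $X=W$ and $N_t=Y_{1-t}$. The Markov property and Jacod's formula for the drift \cite{Jacod} give $dA^{(n)}_s=\ell(s,1-t^n_i)\,ds$ on $]t^n_i,t^n_{i+1}[$. As $s$ runs over these intervals, $1-t^n_i-s$ runs over disjoint intervals, so $EV(A^{(n)})\le\int_0^1\phi$. By Corollary~\ref{C:discr}, the continuity of $\ell$ and L\'evy's theorem,
$$
W_t-\int_0^t\ell(s,1-s)\,ds
$$
is a $\mathbb G$~Brownian motion. This is the formula of \cite[Theorem 10]{KP}, with the factor $\sigma(Y_s)$, which is omitted there, restored.
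\end{example}

\end{document}
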